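\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\AA}{\mathfrak A}
\newcommand{\BB}{\mathfrak B}
\newcommand{\HH}{\mathfrak H}
\newcommand{\E}{\mathcal E}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lin}{\operatorname{lin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
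\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Dirichlet Forms and Accretive Derivations]{Completely Dirichlet Forms as Squares of Accretive Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which closable real derivations on a Tomita algebra generate KMS-symmetric semigroups of contractive completely positive maps, and we show that every such semigroup arises in this way. The reference weight is arbitrary, and we assume neither boundedness, nor invariance under the modular group, nor normality of the bimodule.
\end{abstract}

\maketitle

\section*{Introduction}

A symmetric Markov generator ought to be a divergence composed with a gradient. For semigroups of completely positive maps that are symmetric with respect to a trace, Cipriani and Sauvageot \cite{CS03} made this precise as a correspondence between completely Dirichlet forms and closable derivations. Gibbs states and type III algebras call for a version without a trace. There one has to distinguish KMS symmetry, which corresponds to arbitrary completely Dirichlet forms \cite{Cip97,GL99}, from the more restrictive GNS symmetry, which corresponds to forms invariant under the modular group.

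For GNS-symmetric semigroups, Wirth constructed a derivation from the form in \cite{Wir22}. In \cite[Theorem 4.4]{Wir24} he proved conversely that a closable derivation yields a completely Dirichlet form if it takes values in a normal Tomita bimodule and intertwines the modular data.

For KMS-symmetric semigroups, Park \cite{Par00} built Dirichlet forms from inner derivations, and representations of forms by derivations were obtained by Ko \cite{Ko07} and Vernooij--Wirth \cite{VW23}. The strongest result we know of is that of Vernooij and Wirth \cite{VW26}, for states and unital semigroups. They discovered that modular invariance has to be replaced by accretivity of $\Delta^{1/2}$, characterized the \emph{bounded} forms in terms of derivations, and proved a representation theorem for unbounded ones.

Our main result is the characterization in the general case.

\begin{theorem*}
Let $\AA$ be a Tomita algebra, $\H$ an involutive bimodule over $\AA$ and $\delta\colon\AA\to\H$ a closable real derivation. The closure of $a\mapsto\norm{\delta(a)}^2$ is a completely Dirichlet form if and only if
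\begin{gather}
\norm{\delta(\Delta^{it}a)}\leq e^{\pi\abs t}\norm{\delta(a)},\tag{A1}\label{A1}\\
\Re\Big\langle\sum_j a_j\delta(b_j),\sum_j(\Delta^{1/2}a_j)\,\delta(\Delta^{1/2}b_j)\Big\rangle\geq0\tag{A2}\label{A2}
\end{gather}
for all $a\in\AA$, $t\in\IR$ and all finite families $a_j\in\IC1\oplus\AA$, $b_j\in\AA$.

Every completely Dirichlet form with respect to a normal semi-finite faithful weight is obtained in this way.
\end{theorem*}

An involutive bimodule is a Hilbert space with bounded left and right actions of $\AA$ and a conjugation $\J$ that exchanges them, and $\delta$ is real if $\delta J=\J\delta$. The actions need not be normal. They may also be degenerate, which accounts for killing terms. The derivations of \cite{Wir24} satisfy \eqref{A1} and \eqref{A2} automatically, so the theorem contains the main result of that article and shows that its normality hypothesis is superfluous.

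The principal new assertion is that \eqref{A1} and \eqref{A2} are sufficient. For states and unital semigroups, the other assertions are essentially due to \cite{VW26}. We extend them to weights and contractive semigroups by following the strategy of \cite{VW23,VW26}: approximate by bounded forms, average against $1/\cosh(2\pi t)$ and take an ultralimit.

The obstacle to sufficiency is that a core of an unbounded derivation has no reason to be stable under order operations. In \cite{Wir24} this is circumvented by Haagerup reduction, which is unavailable without modular invariance. We instead minimize the functional that defines the resolvent subject to a lower bound, and show that the minimum does not change when the bound is moved. The competitors are built from the solution of a Sylvester equation. As this equation is linear, accretivity allows us to solve it within the form domain. The method also answers the question from \cite[Remark 4.8]{Wir24} whether the $\delta$-completion of the domain depends only on the Dirichlet form.

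Neither condition can be omitted and the constant $\pi$ is optimal, even for a state and a multiple of the coarse bimodule. In particular, the algebraic condition \eqref{A2}, which suffices for bounded derivations, does not suffice for unbounded ones.

\subsection*{Outline of the article}

Section \ref{sec:basics} fixes notation. In Section \ref{sec:necessity} we pass from forms to derivations. In Section \ref{sec:Sylvester} we complete the domain of a derivation and solve the Sylvester equation. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and the application to $\delta$-completions. Section \ref{sec:examples} is devoted to examples, including a construction of completely Dirichlet forms from derivations that have no compatibility with the modular group beyond an integrability condition.

\section{Basics}\label{sec:basics}

This section collects the facts on Tomita algebras and Dirichlet forms that we need and introduces accretive derivations. Inner products are linear in the second argument.

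\subsection{Modular theory}

We refer to \cite[Chapters VI--VII]{Tak03}. Let $\AA$ be a Tomita algebra with completion $\HH$, modular operator $\Delta$, modular conjugation $J$ and left and right multiplication $\pi_l$, $\pi_r$. The maps $U_z=\Delta^{iz}$, $z\in\IC$, are algebra automorphisms of $\AA$, and $J(ab)=(Jb)(Ja)$. We write $\sigma_t(x)=\Delta^{it}x\Delta^{-it}$. With $a^\sharp=\Delta^{-1/2}Ja$ and $a^\flat=\Delta^{1/2}Ja$ one has $\pi_l(a)^\ast=\pi_l(a^\sharp)$, $\pi_r(a)^\ast=\pi_r(a^\flat)$ and $\pi_r(Ja)=J\pi_l(a)J$. In particular,
\begin{equation}\label{eq:right}
\norm{\pi_r(a)}=\norm{\pi_l(Ja)}=\norm{\pi_l(\Delta^{-1/2}a)}.
\end{equation}

A vector $\zeta\in\HH$ is \emph{left bounded} if $\pi_l(\zeta)\colon b\mapsto\pi_r(b)\zeta$ is bounded on $\AA$. The left bounded vectors in $\dom(\Delta^{1/2})$ form the full left Hilbert algebra $\AA''$, and full left Hilbert algebras correspond to normal semi-finite faithful weights. The \emph{maximal Tomita algebra} $\BB$ consists of all $a$ with $\Delta^ka\in\AA''$ for every $k\in\IZ$. A dense subalgebra of $\BB$ that is invariant under $J$ and all $U_z$ is a core for each $\Delta^s$, and therefore a Tomita algebra with the same full left Hilbert algebra.

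For vectors in the respective domains we abbreviate
\[
a^\pm=\Delta^{\pm1/4}a,\qquad\theta(a)=\pi_l(a^-).
\]
On $\BB$, the map $\theta$ is multiplicative, each of $J$, $^\sharp$, $^\flat$ exchanges the two superscripts, and
\begin{equation}\label{eq:pm}
\theta(Ja)=\theta(a)^\ast,\qquad J(a^+)=(a^\sharp)^+,\qquad J(a^-)=(a^\flat)^-.
\end{equation}
We write $\AA^1=\IC1\oplus\AA$ for $\AA$ with a new unit adjoined, even if $\AA$ is unital. The new unit is fixed by $U_z$ and the involutions and acts as the identity on every bimodule.

For $n>0$ let $\gamma_n(z)=\sqrt{n/\pi}\,e^{-nz^2}$ and $G_n=\int\gamma_n(t)\Delta^{it}\,dt$. Then $G_n=G_{2n}^2$, $G_n(\AA'')\subset\BB$ and
\begin{equation}\label{eq:Gauss}
\Delta^{iz}G_n=\int_\IR\gamma_n(t-z)\Delta^{it}\,dt.
\end{equation}

Finally, let $d\nu(t)=dt/\cosh(2\pi t)$, a measure of mass $1/2$. Suppose $F$ is continuous on the strip $\abs{\Im z}\leq1/4$, analytic in its interior, $o(e^{2\pi\abs{\Re z}})$ at infinity and $\nu$-integrable on both boundary lines. The residue theorem for $F(z)/\sinh(2\pi z)$ gives the Poisson formula
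\begin{equation}\label{eq:Poisson}
F(0)=\int_\IR\big(F(t+i/4)+F(t-i/4)\big)\,d\nu(t).
\end{equation}

\subsection{Completely Dirichlet forms}

Let $C$ be the closure of $\{\zeta^+\mid\zeta\in\AA'',\,0\leq\pi_l(\zeta)\leq1\}$. Let $\E$ be a closed densely defined positive quadratic form on $\HH$ with $\E\circ J=\E$. We denote its generator by $L$ and its form norm by $\norm a_\E=(\norm a^2+\E(a))^{1/2}$. It is a \emph{Dirichlet form} with respect to $\AA''$ if the metric projection onto $C$ does not increase $\E$ on $J$-invariant vectors. By \cite{Ouh96}, this is equivalent to invariance of $C$ under all $e^{-tL}$, $t>0$, and also to invariance under all $(1+\alpha L)^{-1}$, $\alpha>0$.

The form is \emph{completely Dirichlet} if $[a_{jk}]\mapsto\sum_{j,k}\E(a_{jk})$ is a Dirichlet form with respect to $\AA''\odot M_N(\IC)$ for every $N$. By \cite[Theorems 4.9, 5.7]{GL99}, these forms correspond to the KMS-symmetric point-weak$^\ast$ continuous semigroups of normal contractive completely positive maps on $\pi_l(\AA)''$.

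It is convenient to work with the one-sided closed convex set
\[
K=\{f\in\HH\mid Jf=f,\ \ip{bJb,f}\geq-\norm{b^+}^2\text{ for all }b\in\AA\}.
\]

\begin{lemma}\label{lem:convex}
If $u=Ju\in\BB$ and $b\in\AA$, then $\ip{bJb,u}=\ip{b^+,\theta(u)b^+}$. Thus $u\in K$ if and only if $\theta(u)\geq-1$. Moreover, $G_n(C)\subset\BB$ and
\[
C=\{f=Jf\mid0\leq\ip{bJb,f}\leq\norm{b^+}^2\text{ for all }b\in\AA\}=(-K)\cap\bigcap_{\lambda>0}\lambda K.
\]
\end{lemma}
\begin{proof}
Since $(bJb)^+=b^+(b^+)^\flat$, we have $\ip{bJb,\zeta^+}=\ip{b^+,\pi_r(b^+)\zeta}$ for $\zeta\in\dom(\Delta^{1/4})$. This gives the claims on $u$ and shows that $C$ is contained in the set $C'$ on the right.

The set $C'$ is closed, convex and $\Delta^{it}$-invariant, so $f\in C'$ implies $G_nf\in C'$. Hence $\zeta=(G_nf)^-$ satisfies $0\leq\ip{b,\pi_r(b)\zeta}\leq\norm b^2$ for $b\in\AA$. By polarization, $\zeta$ is left bounded with $0\leq\pi_l(\zeta)\leq1$. Thus $\zeta\in\AA''$ and $G_nf\in C$, and $f\in C$ follows as $n\to\infty$. Finally, $G_nf=(G_{2n}(G_{2n}f)^-)^+\in\BB$.
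\end{proof}

As $C$ depends only on $\AA''$, this description also holds with $\BB$ in place of $\AA$.

\subsection{Involutive bimodules and derivations}

An \emph{involutive bimodule} over $\AA$ is a Hilbert space $\H$ with commuting left and right actions of $\AA$ and an anti-unitary involution $\J$ such that
\[
\norm{a\xi}\leq\norm{\pi_l(a)}\norm\xi,\qquad\ip{a\xi,\eta}=\ip{\xi,a^\sharp\eta},\qquad\J(a\xi)=(\J\xi)(Ja).
\]
It follows that $\norm{\xi a}\leq\norm{\pi_r(a)}\norm\xi$ and $\ip{\xi a,\eta}=\ip{\xi,\eta a^\flat}$. The left action extends to a $\ast$-representation of the norm closure of $\pi_l(\AA)$. Hence the spectrum of the left action of $a$ is contained in $\operatorname{sp}(\pi_l(a))\cup\{0\}$.

A \emph{real derivation} is a linear map $\delta\colon\AA\to\H$ with $\delta(ab)=a\delta(b)+\delta(a)b$ and $\delta J=\J\delta$. We put $\delta(1)=0$. We call $\delta$ \emph{accretive} if it satisfies both \eqref{A1} and \eqref{A2}.

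\section{Derivations associated with completely Dirichlet forms}\label{sec:necessity}

In this section we represent completely Dirichlet forms by derivations and prove that accretivity is necessary. As in \cite{CS03,VW23}, the bimodule is obtained from the universal one-forms.

Let $\Omega(\AA)$ be the kernel of the multiplication map $\mathsf m\colon\AA^1\odot\AA^1\to\AA^1$, and put
\[
a(x\otimes y)b=ax\otimes yb,\qquad\J(x\otimes y)=-Jy\otimes Jx,\qquad U_t(x\otimes y)=U_tx\otimes U_ty.
\]
The map $da=1\otimes a-a\otimes1$ satisfies the product rule and $dJ=\J d$, and $\Omega(\AA)=\lin\{a\,db\mid a\in\AA^1,b\in\AA\}$.

Let $q$ be a hermitian form on $\AA$ with $q(Ja,Jb)=q(b,a)$. We extend it to $\AA^1$ by $q(1,\cdot)=q(\cdot,1)=0$ and define a sesquilinear form on $\AA^1\odot\AA^1$ by
\[
B_q(x_1\otimes y_1,x_2\otimes y_2)=-q\big((y_1y_2^\flat)^-,(x_1^\sharp x_2)^+\big).
\]
Using \eqref{eq:pm}, one reads off that $B_q$ is hermitian and
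\begin{equation}\label{eq:B}
\begin{gathered}
B_q(a\omega,\omega')=B_q(\omega,a^\sharp\omega'),\qquad B_q(\J\omega,\J\omega')=B_q(\omega',\omega),\\
B_q(da,da)=2\Re q(a^-,a^+).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:identity}
Let $\delta$ be a real derivation on $\AA$ and $q(a,b)=\ip{\delta(a),\delta(b)}$. If $\omega=\sum_ja_j\,db_j$, then
\[
B_q(\omega,\omega)=2\Re\Big\langle\sum_ja_j^-\delta(b_j^-),\sum_ja_j^+\delta(b_j^+)\Big\rangle.
\]
Thus \eqref{A2} holds if and only if $B_q$ is positive on $\Omega(\AA)$.
\end{lemma}
\begin{proof}
For $b,c\in\AA$ and $p\in\AA^1$ the definition gives
\[
B_q(db,p\,dc)=-q((bc^\flat)^-,p^+)+q(b^-,(pc)^+)+q((c^\flat)^-,(b^\sharp p)^+).
\]
Expand the last two terms by the product rule. The summands that contain $\delta(p^+)$ add up to $\ip{\delta(b^-)(c^\flat)^-+b^-\delta((c^\flat)^-),\delta(p^+)}$ and cancel the first term. By \eqref{eq:pm}, what remains is
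\[
\ip{\delta(b^-),p^+\delta(c^+)}+\ip{\J\delta(c^-),(\J\delta(b^+))p^+}=\ip{\delta(b^-),p^+\delta(c^+)}+\ip{\delta(b^+),p^-\delta(c^-)}.
\]
Now take $b=b_j$, $c=b_k$, $p=a_j^\sharp a_k$ and sum over $j$ and $k$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $T\in B(\HH)$ be self-adjoint and commute with $J$. Assume that $T\otimes\mathrm{id}$ preserves the set $C$ of $\AA''\odot M_N(\IC)$ for every $N$, and let $q(a,b)=\ip{a,(1-T)b}$. If $p=\lambda+p_0\in\BB^1$ with $\lambda\geq0$ and $\lambda+\pi_l(p_0)\geq0$, then $B_q(\omega,p\omega)\geq0$ for all $\omega\in\Omega(\BB)$.
\end{lemma}
\begin{proof}
Put $Q_T(\omega)=-B_{\ip{\cdot,T\cdot}}(\omega,p\omega)$. We have to show that $Q_T\geq Q_1$ on $\Omega(\BB)$.

For $\omega=\sum_jx_j\otimes y_j\in\BB\odot\BB$ we have
\begin{equation}\label{eq:Q}
Q_1(\omega)=\ip{\mathsf m\omega,p\,\mathsf m\omega},\qquad Q_T(\omega)=\sum_{j,k}\ip{y_j^-J(y_k^-),T(x_j^\sharp px_k)^+}\geq0.
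\end{equation}
Indeed, $[(x_j^\sharp px_k)^+]$ is a positive multiple of an element of the amplified set $C$, and $[y_j^-J(y_k^-)]$ has the form $\mathbf bJ\mathbf b$ for a column $\mathbf b$. So Lemma \ref{lem:convex} applies.

An element of $\Omega(\BB)$ can be written as $\omega=1\otimes b+a\otimes1+\omega_0$ with $a,b\in\BB$ and $\omega_0\in\BB\odot\BB$. Choose a net $e_\iota=e_\iota^\sharp$ in $\BB$ such that $\norm{\pi_l(U_ze_\iota)}\leq e^{(\Im z)^2}$ and $\pi_l(U_ze_\iota)\to1$ strongly for all $z$. It is obtained by applying $G_1$ to a net from Kaplansky's density theorem, see \cite[Lemma 9]{Ter82}. Right multiplication by $U_ze_\iota$ then also tends to $1$ boundedly and strongly. Let
\[
\omega_\iota=e_\iota\otimes b+a\otimes Je_\iota+\omega_0,\qquad g_\iota=(e_\iota^2)^+=(Je_\iota(Je_\iota)^\flat)^-\in C.
\]
In the expansion of $Q_T(\omega_\iota)$, exactly two terms have $g_\iota$ as an argument, and the others converge to the corresponding terms of $Q_T(\omega)$. More precisely,
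\[
Q_T(\omega_\iota)-\ell(Tg_\iota)\to Q_T(\omega),\qquad\text{where }\ell(g)=\ip{g,\lambda\,b^-J(b^-)+(a^\sharp pa)^+}.
\]
The same holds with $T$ replaced by $1$. If $\zeta\in\AA''$ and $0\leq\pi_l(\zeta)\leq1$, then $\Delta^{1/2}\zeta=J\zeta$, and hence
\[
\ell(\zeta^+)=\lambda\ip{b,\pi_l(\zeta)b}+\ip{J\pi_l(\zeta)Ja,pa}\leq\lambda\norm b^2+\ip{a,pa}=\lim_\iota\ell(g_\iota).
\]
Since $Tg_\iota\in C$, we get $\limsup_\iota(\ell(Tg_\iota)-\ell(g_\iota))\leq0$. Moreover, $\mathsf m\omega_\iota\to\mathsf m\omega=0$, so \eqref{eq:Q} gives $Q_1(\omega_\iota)\to0$ and $Q_T(\omega_\iota)\geq0$. Therefore $Q_T(\omega)\geq Q_1(\omega)$.
\end{proof}

\begin{theorem}\label{thm:representation}
Let $\E$ be a completely Dirichlet form with respect to a full left Hilbert algebra with maximal Tomita algebra $\BB$. Then
\[
\AA_\E=\{a\in\BB\mid U_za\in\dom(\E)\text{ for all }z\in\IC\}
\]
is a Tomita algebra and a form core, and there is a real derivation $\delta$ from $\AA_\E$ to an involutive bimodule with $\norm{\delta(a)}^2=\E(a)$. Every real derivation on a Tomita subalgebra of $\AA_\E$ that satisfies this identity is closable and accretive.
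\end{theorem}
\begin{proof}
The bounded forms $\E_k(a)=k\ip{a,(1-e^{-L/k})a}$ increase to $\E$. By Lemma \ref{lem:bounded},
\[
\ip{\omega,\omega'}_k=\int_\IR B_{\E_k}(U_t\omega,U_t\omega')\,d\nu(t)
\]
is a semi-inner product on $\Omega(\BB)$. The same lemma with $p=\norm{\pi_l(a)}^2-U_t(a^\sharp a)$ shows $\norm{a\omega}_k\leq\norm{\pi_l(a)}\norm\omega_k$. The other axioms of an involutive bimodule follow from \eqref{eq:B}. Applying \eqref{eq:Poisson} to $F(z)=\E_k(U_{\bar z}a,U_za)$, we obtain
\[
\E_k(a)=\int_\IR B_{\E_k}(dU_ta,dU_ta)\,d\nu(t)=\norm{da}_k^2,\qquad a\in\BB.
\]

This has two consequences. First, the integrand is nonnegative and $\cosh(2\pi t)\leq e^{2\pi\abs s}\cosh(2\pi(t-s))$, so $\E_k(U_sa)\leq e^{2\pi\abs s}\E_k(a)$. By density and monotone convergence,
\begin{equation}\label{eq:Harnack}
\E\circ\Delta^{is}\leq e^{2\pi\abs s}\E\quad\text{on }\HH.
\end{equation}
Second, the product rule gives $\E(ab)^{1/2}\leq\norm{\pi_l(a)}\E(b)^{1/2}+\norm{\pi_r(b)}\E(a)^{1/2}$ in the limit. Thus $\AA_\E$ is an algebra, and it is invariant under $J$ and $U_z$.

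By \eqref{eq:Harnack}, the group $(\Delta^{is})$ is locally bounded on the Hilbert space $\dom(\E)$. It is therefore weakly, and hence strongly, continuous there. If $f\in C\cap\dom(\E)$, then $G_nf\in\AA_\E$ by Lemma \ref{lem:convex} and \eqref{eq:Gauss}, and $G_nf\to f$ in form norm. The span of these $f$ contains $(1+L)^{-1}\lin C$, which is a form core because $\lin C$ is dense in $\HH$. Hence $\AA_\E$ is a form core, and in particular a Tomita algebra.

For $\omega\in\Omega(\AA_\E)$ the sequence $\norm\omega_k$ is bounded. Take the limit of $\ip{\cdot,\cdot}_k$ along a free ultrafilter, separate and complete. The result is an involutive bimodule, and $d$ induces the required derivation.

In the last assertion, closability holds because $\E$ is closed, and \eqref{A1} follows from \eqref{eq:Harnack}. Condition \eqref{A2} follows from Lemma \ref{lem:identity}, since $B_\E=\lim_kB_{\E_k}$ is positive on $\Omega(\AA_\E)$.
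\end{proof}

\section{Completeness and a Sylvester equation}\label{sec:Sylvester}

In this section we construct the elements that replace functional calculus in the proof of the main theorem. Throughout, $\delta\colon\AA\to\H$ is a closable accretive real derivation, $\E$ is the closure of $\norm{\delta(\cdot)}^2$, and
\[
\abs a_\delta=\norm a+\norm{\pi_l(a)}+\norm{\delta(a)}.
\]

\begin{lemma}\label{lem:analytic}
For $s_1\leq s\leq s_2$ and $a\in\AA$ we have $\abs{\Delta^sa}_\delta\lesssim\abs{\Delta^{s_1}a}_\delta+\abs{\Delta^{s_2}a}_\delta$, with a constant that depends only on $s_1,s_2$. The maps $z\mapsto\pi_l(U_za)$ and $z\mapsto\delta(U_za)$ are entire in norm. Condition \eqref{A2} is not needed for this.
\end{lemma}
\begin{proof}
The norm $\abs\cdot_\delta$ is the supremum of $\abs\ell$ over a family of continuous linear functionals $\ell$ on $\HH$. These are the functionals $\ip{\xi,\cdot}+\ip{c,\pi_r(b)\,\cdot}+\ip{\delta^\ast\eta,\cdot}$, where $\xi\in\HH$, $b,c\in\AA$ and $\eta\in\dom(\delta^\ast)$ have norm at most one. The function $e^{-z^2}\ell(U_za)$ is entire and vanishes at infinity in horizontal strips. Since $\abs{U_ta}_\delta\leq e^{\pi\abs t}\abs a_\delta$, the maximum principle gives the estimate. The two maps are then locally bounded and analytic against a norming set of functionals, hence entire.
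\end{proof}

We now use a norm version of the completion in \cite[Section 2]{Wir24}. Give $\AA$ the norms $a\mapsto\abs{\Delta^sa}_\delta$, $s\in\IR$; by Lemma \ref{lem:analytic}, countably many of them suffice. Suppose a Cauchy sequence $(a_k)$ converges to $a$ in $\HH$. Closedness of $\Delta^s$ and $\bar\delta$, together with $\pi_l(\Delta^sa_k)b=\pi_r(b)\Delta^sa_k$, shows that $a\in\BB$, $\pi_l(\Delta^sa_k)\to\pi_l(\Delta^sa)$ and $\delta(\Delta^sa_k)\to\bar\delta(\Delta^sa)$. So the completion embeds in $\BB\cap\dom(\bar\delta)$.

The maps $U_z$, the conjugation $J$ and the product are continuous by \eqref{A1}, \eqref{eq:right} and the product rule. The actions on $\H$ extend by norm continuity, and the product rule, reality, \eqref{A1} and \eqref{A2} pass to limits. Neither $\AA''$ nor $\E$ changes. \emph{For the rest of this section we therefore assume that $\AA$ is complete in this topology.}

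Then $\int h(t)U_ta\,dt\in\AA$ whenever $a\in\AA$ and $h$ is continuous with $\int\abs{h(t)}e^{\pi\abs t}\,dt<\infty$. In particular, $G_na\in\AA$, and $G_na\to a$ in $\AA$. By \eqref{eq:Poisson} we have $\int\lambda^{it}\,d\nu(t)=(\lambda^{1/4}+\lambda^{-1/4})^{-1}$ for $\lambda>0$. Hence for $\kappa>0$,
\begin{equation}\label{eq:resolvent}
(1+\kappa\Delta^{-1/2})^{-1}a=\kappa^{-1/2}\int_\IR\kappa^{-2it}U_ta^+\,d\nu(t)\in\AA.
\end{equation}

\begin{lemma}\label{lem:positive}
If $u\in\AA\cap K$, $\mu\geq1$ and $b\in\AA$, then $\Re\ip{\delta(b),(\mu+u)\delta(\Delta^{1/2}b)}\geq0$.
\end{lemma}
\begin{proof}
Let $\psi(v)=\Re\ip{\delta(b),v\,\delta(\Delta^{1/2}b)}$. Since $(Ja)^\sharp=\Delta^{-1/2}a$, condition \eqref{A2} gives $\psi((Ja)a)\geq0$ for $a\in\AA^1$.

Choose real polynomials $p_k$ with $p_k(0)=\sqrt\mu$ that converge to $\sqrt{\mu+\cdot}$ uniformly on $[-1,\norm{\theta(u)}]$. Then $p_k(u)^2=\mu+u_k$ with $u_k\in\AA$, and $\theta(u_k)\to\theta(u)$ in norm. As $U_tp_k(u)$ is $J$-invariant, $\psi(\mu+U_tu_k)\geq0$ for all $t$, and so $\psi(\mu+G_nu_k)\geq0$. By \eqref{eq:Gauss}, $\norm{\pi_l(G_nv)}\leq e^{n/16}\norm{\theta(v)}$ for $v\in\AA$. We can thus let $k\to\infty$ and then $n\to\infty$.
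\end{proof}

For the next two lemmas we fix $u\in\AA\cap K$ and $0<\epsilon\leq1$, and put
\[
\mu=1+\epsilon,\qquad y=\theta(u)\geq-1,\qquad Y=\mu+y\geq\epsilon.
\]
The equation we want to solve is $(\mu+u)\Delta^{1/2}b+\epsilon b=u$. Its solution need not be analytic, so we work with approximate solutions.

\begin{lemma}\label{lem:solution}
There is a sequence $(b_n)$ in $\AA$ such that $(\Delta^sb_n)$ is Cauchy for $\abs\cdot_\delta$, uniformly in $\abs s\leq1/4$, and
\[
r_n=(\mu+u^-)b_n^++\epsilon b_n^--u^-
\]
satisfies $\abs{r_n}_\delta\to0$.
\end{lemma}
\begin{proof}
Let $\lambda=\mu+\norm y$, $\kappa=\epsilon/\lambda$, $R=(1+\kappa\Delta^{-1/2})^{-1}$ and $w=1-(\mu+u^-)/\lambda\in\AA^1$. Using \eqref{eq:resolvent}, define elements of $\AA$ by
\[
a_0=\lambda^{-1}Ru^-,\qquad a_{k+1}=R(wa_k),\qquad b_n=\sum_{k=0}^na_k^-.
\]
Then $r_n=-\lambda wa_n$. By Lemma \ref{lem:analytic} it suffices to show that $\abs{a_k}_\delta$, $\abs{\Delta^{-1/2}a_k}_\delta$ and $\abs{wa_k}_\delta$ are summable.

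The element $w$ acts from the left on $\HH$ and on $\H$ as a self-adjoint operator with spectrum in $[0,1-\kappa]$. Fix $\rho\in(1-\kappa,1)$, and choose $s_0>0$ such that $\norm{\pi_l(\Delta^sw)}\leq\rho$ for $\abs s\leq s_0$.

If a seminorm $N$ on $\AA$ comes from a semi-inner product with $\Re(a,\Delta^{-1/2}a)\geq0$ for all $a$, then expanding $N(Ra+\kappa\Delta^{-1/2}Ra)^2$ gives
\begin{equation}\label{eq:contraction}
N(Ra)\leq N(a),\qquad\kappa N(\Delta^{-1/2}Ra)\leq N(a).
\end{equation}
This applies to $\norm\cdot$ and, by \eqref{A2}, to $\norm{\delta(\cdot)}$. For a unit vector $\xi\in\HH$, it also applies to the seminorm $N_\xi$ of
\[
(a,b)_\xi=\int_\IR\ip{\pi_l(U_ta)\xi,\pi_l(U_tb)\xi}\,d\nu(t),
\]
because $2\Re(a^+,a^-)_\xi=\norm{\pi_l(a)\xi}^2$ by \eqref{eq:Poisson}.

We have $N_\xi(a)\leq\norm{\pi_l(a)}$ and $N_\xi((\Delta^sw)a)\leq\rho N_\xi(a)$ for $\abs s\leq s_0$. Thus \eqref{eq:contraction} yields
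\[
N_\xi(\Delta^sa_k)+N_\xi(\Delta^{s-1/2}a_k)\lesssim\rho^k,
\]
uniformly in $k$, $\xi$ and $\abs s\leq s_0$. The mean value inequality on the disc $\abs z\leq s_0$ gives
\[
\norm{\pi_l(a)\xi}^2\leq\frac{\cosh(2\pi s_0)}{\pi s_0^2}\int_{-s_0}^{s_0}N_\xi(\Delta^sa)^2\,ds.
\]
Hence $\norm{\pi_l(a_k)}+\norm{\pi_l(\Delta^{-1/2}a_k)}\lesssim\rho^k$. Directly from \eqref{eq:contraction} we also get $\norm{a_k}+\norm{\Delta^{-1/2}a_k}\lesssim\rho^k$.

Finally, by \eqref{eq:contraction}, the product rule and \eqref{eq:right}, both $\norm{\delta(a_{k+1})}$ and $\kappa\norm{\delta(\Delta^{-1/2}a_{k+1})}$ are at most
\[
\norm{\delta(wa_k)}\leq\rho\norm{\delta(a_k)}+\norm{\delta(w)}\norm{\pi_l(\Delta^{-1/2}a_k)}.
\]
By induction, all three quantities are $\lesssim(k+1)\rho^k$.
\end{proof}

Let $v_n=b_nJb_n-b_n-Jb_n$, a $J$-invariant element of $\AA$. Since $\delta(bJb)=(1+\J)(b\,\J\delta(b))$, the sequence $(v_n)$ is Cauchy in form norm, and
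\begin{equation}\label{eq:v}
\norm{v_n}\leq2(1+\norm{\pi_l(b_n)})\norm{b_n},\qquad\norm{\delta(v_n)}\leq2(1+\norm{\pi_l(b_n)})\norm{\delta(b_n)}.
\end{equation}
The constants in the last proof depend on analytic norms of $u$. The point of the next lemma is that the limit admits bounds that do not.

\begin{lemma}\label{lem:estimates}
The following hold, with all limits taken as $n\to\infty$.
\begin{enumerate}
\item[(a)] $\lim\norm{b_n}\leq\norm u/\epsilon$ and $\lim\ip{b_n^+,Yb_n^+}\leq\norm u^2/\epsilon$.
\item[(b)] $\lim\norm{\pi_l(b_n)}\leq\epsilon^{-1}\min\{\norm y,3\}$.
\item[(c)] $\theta(v_n)$ converges in norm to an operator $V\geq-1$. If $\xi\in\HH$ is a unit vector with $\ip{\xi,y\xi}\leq-1+\epsilon$, then $\ip{\xi,V\xi}\geq(4\epsilon)^{-2}-1$.
\item[(d)] $\lim\E(u,v_n)\leq0$, $\lim\norm{\delta(b_n)}\leq4\epsilon^{-2}\norm{\delta(u)}$ and $\lim\norm{v_n}_\E\leq32\epsilon^{-3}\norm u_\E$.
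\end{enumerate}
\end{lemma}

Parts (b) and (c) are variants of the arithmetic-geometric mean inequality for operators, see \cite{Kos98}.

\begin{proof}
(a) Pairing $r_n$ with $b_n^+$ gives $\ip{b_n^+,Yb_n^+}+\epsilon\norm{b_n}^2-\ip{b_n,u}\to0$. Both estimates follow.

(b) The functions $\pi_l(U_zb_n)$ converge uniformly on $\abs{\Im z}\leq1/4$. Their limit $x$ is bounded and continuous, analytic in the interior, and satisfies
\[
x(z+t)=\sigma_t(x(z)),\qquad Yx(-i/4)+\epsilon x(i/4)=y.
\]
For a unit vector $\xi$ let $\eta_t=x(t-i/4)\xi$. Apply \eqref{eq:Poisson} to $\ip{x(\bar z)\xi,x(z)\xi}$ and use $Y\geq\epsilon$ to get
\begin{align*}
\norm{x(0)\xi}^2&=\frac2\epsilon\int\Re\ip{\eta_t,\sigma_t(y)\xi-\sigma_t(Y)\eta_t}\,d\nu(t)\\
&\leq2\int\Big(\frac{\norm y}\epsilon\norm{\eta_t}-\norm{\eta_t}^2\Big)\,d\nu(t)\leq\frac{\norm y^2}{4\epsilon^2}.
\end{align*}
The function $1-x$ satisfies the same equation with right side $\mu+\epsilon$ in place of $y$. Thus also $\norm{1-x(0)}\leq3/(2\epsilon)$.

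(c) Let $c=\frac\epsilon{\mu+\epsilon}(1-x)$ and $e=c(-i/4)$, so that $1-c(i/4)=Ye/\epsilon$. For a unit vector $\xi$ consider the bounded function
\[
F(z)=\ip{c(\bar z-i/4)\xi,(1-c(z+i/4))\xi},\qquad-1/4\leq\Im z\leq0.
\]
For real $t$, the value $F(t)=\epsilon^{-1}\ip{\xi,\sigma_t(e^\ast Ye)\xi}$ is real. So $F$ extends by reflection to $\abs{\Im z}\leq1/4$. Moreover,
\[
\Re F(t-i/4)=\Re\ip{c(t)\xi,\xi}-\norm{c(t)\xi}^2\leq1/4.
\]
By \eqref{eq:Poisson}, $F(0)\leq1/4$. This means $\norm{Y^{1/2}e}\leq\sqrt\epsilon/2$.

If $\ip{\xi,y\xi}\leq-1+\epsilon$, then $\norm{Y^{1/2}\xi}^2\leq2\epsilon$, and therefore
\[
\norm{\xi-c(i/4)^\ast\xi}=\epsilon^{-1}\norm{e^\ast Y\xi}\leq1/\sqrt2<3/4.
\]
Thus $\norm{(1-x(i/4))^\ast\xi}\geq(4\epsilon)^{-1}$. It remains to observe that
\[
\theta(v_n)=(1-\theta(b_n))(1-\theta(b_n))^\ast-1\to(1-x(i/4))(1-x(i/4))^\ast-1.
\]

(d) We cannot pass to the limit directly in Lemma \ref{lem:positive}, because we have no bound on $\delta(\Delta^{1/2}b_n)$. Consider instead the entire functions
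\begin{align*}
h_n(z)&=\ip{\delta(U_{\bar z}b_n^+),(\mu+U_zu^-)\,\delta(U_zb_n^+)},\\
k_n(z)&=\ip{\delta(U_{\bar z}b_n^+),\delta(U_zu^-)-\epsilon\delta(U_zb_n^-)-\delta(U_zu^-)\,U_zb_n^+}.
\end{align*}
By the product rule, $h_n(z)-k_n(z)=\ip{\delta(U_{\bar z}b_n^+),\delta(U_zr_n)}$. This tends to zero for real $z$.

For $t\in\IR$ we have $h_n(t)\geq0$, since $\mu+U_tu^-$ acts as a positive operator on $\H$. Lemma \ref{lem:positive} for $U_tu$ and $U_tb_n$ gives $\Re h_n(t-i/4)\geq0$. Furthermore, $h_n(z)=O(e^{2\pi\abs{\Re z}})$ in horizontal strips by \eqref{A1} and Lemma \ref{lem:analytic}. The critical exponent for a strip of width $1/4$ is $4\pi$, so the Phragm\'en--Lindel\"of theorem applies to $e^{-h_n}$. Together with $h_n(\bar z)=\overline{h_n(z)}$ it shows that $\Re h_n\geq0$ on $\abs{\Im z}\leq1/4$. As $(h_n(0))$ is bounded, a subsequence converges on the open strip to an analytic function $h$ with $\Re h\geq0$.

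For $z=t-is$ with $0\leq s\leq1/4$ we have
\[
U_{\bar z}b_n^+=U_t\Delta^{1/4-s}b_n,\qquad U_zb_n^-=U_t\Delta^{s-1/4}b_n,
\]
and $\norm{\pi_r(U_zb^+)}=\norm{\pi_l(\Delta^{s-1/4}b)}$ for all $b\in\AA$. By Lemma \ref{lem:solution}, $(k_n)$ therefore converges locally uniformly on the \emph{closed} strip $-1/4\leq\Im z\leq0$. Its limit $k$ agrees with $h$ on $\IR$, and hence for $-1/4<\Im z\leq0$ by reflection. By continuity, $\Re k(-i/4)\geq0$.

Since $(\Delta^{1/2}b)^\flat=Jb$ and $\J\delta(u)=\delta(u)$, we have
\[
2\Re\ip{\delta(b),\delta(u)\Delta^{1/2}b}=2\Re\ip{\delta(b)Jb,\delta(u)}=\E(u,bJb).
\]
It follows that $2\Re k_n(-i/4)=-\E(u,v_n)-2\epsilon\E(b_n)$. With $\beta=\lim\norm{\delta(b_n)}$ we conclude
\[
2\epsilon\beta^2\leq-\lim\E(u,v_n)\leq8\epsilon^{-1}\beta\norm{\delta(u)},
\]
where the last step uses \eqref{eq:v} and (b). This proves the first two claims. The third follows from them, (a), (b) and \eqref{eq:v}.
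\end{proof}

\section{Completely Dirichlet forms associated with accretive derivations}\label{sec:main}

In this section we prove the main theorem. By Lemma \ref{lem:estimates}, moving $u$ in the direction $v_n$ raises the lower bound $-1$ of $\theta(u)$ at a rate of order $\epsilon^{-2}$. We show that the functional defining the resolvent grows only at a rate of order $\epsilon^{-1}$.

\begin{lemma}\label{lem:obstacle}
In the setting of Section \ref{sec:Sylvester}, let $f\in K$ and $\alpha>0$. Then $(1+\alpha L)^{-1}f$ lies in the closure of $\AA\cap K$ with respect to the form norm.
\end{lemma}
\begin{proof}
After rescaling $\delta$ we may assume $\alpha=1$. Let $g=(1+L)^{-1}f$ and
\[
\Phi(u)=\E(u)+\norm{u-f}^2=\Phi(g)+\norm{u-g}_\E^2.
\]
For $\lambda>0$ let $m(\lambda)$ be the infimum of $\Phi$ over $\AA\cap\lambda K$. We have to prove $m(1)=\Phi(g)$.

The function $m$ is convex and non-increasing. The sets $\AA\cap\lambda K$ exhaust the $J$-invariant part of the form core $\AA$, and $Jg=g$. Thus $m(\lambda)\to\Phi(g)$ as $\lambda\to\infty$.

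Since $0\in K$, in the definition of $m(1)$ we may restrict to $u\in\AA\cap K$ with $\Phi(u)\leq\norm f^2$. These satisfy $\norm{u-f}\leq\norm f$, $\norm u\leq2\norm f$ and $\norm u_\E\leq3\norm f$. Fix such a $u$ and $0<\epsilon\leq1/8$, and take $b_n$, $v_n$, $V$ as in Lemma \ref{lem:estimates}. As $f\in K$, Lemma \ref{lem:convex} gives
\[
\ip{b_nJb_n,u-f}\leq\ip{b_n^+,(y+1)b_n^+}\leq\ip{b_n^+,Yb_n^+}.
\]
By Lemma \ref{lem:estimates}(a) we get $\lim\ip{v_n,u-f}\leq8\norm f^2/\epsilon$. Combined with Lemma \ref{lem:estimates}(d), this shows for $t>0$ that
\begin{equation}\label{eq:cost}
\lim_n\Phi(u+tv_n)\leq\Phi(u)+\big(16\epsilon^{-1}t+96^2\epsilon^{-6}t^2\big)\norm f^2.
\end{equation}

Now let $0<t\leq16\epsilon^3$. For every unit vector $\xi$ we have
\[
\ip{\xi,(y+tV)\xi}\geq-1+t\Big(\frac1{16\epsilon^2}-1\Big)>-1+\frac t{32\epsilon^2}.
\]
If $\ip{\xi,y\xi}\leq-1+\epsilon$, this is Lemma \ref{lem:estimates}(c). Otherwise it follows from $V\geq-1$ and the bound on $t$. Put $\tau=t/(32\epsilon^2)$. Since $\theta(v_n)\to V$ in norm, $u+tv_n\in(1-\tau)K$ for large $n$.

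The range of $t$ and the error term in \eqref{eq:cost} do not depend on $u$. Taking the infimum over $u$, we obtain
\[
\limsup_{\tau\searrow0}\frac{m(1-\tau)-m(1)}\tau\leq512\,\epsilon\norm f^2.
\]
As $\epsilon$ is arbitrary, the left derivative of $m$ at $1$ vanishes. Being convex and non-increasing, $m$ is constant on $[1,\infty)$. Thus $m(1)=\Phi(g)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\AA$ be a Tomita algebra, $\H$ an involutive bimodule over $\AA$ and $\delta\colon\AA\to\H$ a closable real derivation. The closure $\E$ of $a\mapsto\norm{\delta(a)}^2$ is a completely Dirichlet form with respect to $\AA''$ if and only if $\delta$ is accretive.

Every completely Dirichlet form $\E$ with respect to a full left Hilbert algebra arises in this way, and one can take $\AA=\AA_\E$.
\end{theorem}
\begin{proof}
Necessity and the last statement follow from Theorem \ref{thm:representation}.

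Let $\delta$ be accretive. We may assume that $\AA$ is complete as in Section \ref{sec:Sylvester}. Reality of $\delta$ gives $\E\circ J=\E$. By Lemma \ref{lem:obstacle}, the linear maps $(1+\alpha L)^{-1}$ preserve $K$, and hence all real multiples of $K$. By Lemma \ref{lem:convex} they preserve $C$. So $\E$ is a Dirichlet form.

With matrix multiplication and $\J[\xi_{jk}]=[\J\xi_{kj}]$, the space $\H\otimes M_N(\IC)$ is an involutive bimodule over $\AA\odot M_N(\IC)$, because $\ast$-representations are completely contractive. The map $\delta\otimes\mathrm{id}$ is a closable real derivation. It satisfies \eqref{A1} and \eqref{A2}, as one sees by summing these conditions over the matrix entries. By the previous paragraph, every amplification of $\E$ is a Dirichlet form.
\end{proof}

\begin{remark}
If $\AA$ has a unit $1_\AA$ that acts as the identity on $\H$, then $\delta(1_\AA)=0$, and the semigroup consists of unital maps.
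\end{remark}

\begin{remark}
In the presence of \eqref{A2}, condition \eqref{A1} follows once there is $\beta<2\pi$ with $\norm{\delta(U_ta)}=O(e^{\beta\abs t})$ for each $a\in\AA$. Indeed, the argument of Lemma \ref{lem:analytic} shows that $h(z)=\E(U_{\bar z}a,U_za)$ is entire and $O(e^{2\beta\abs{\Re z}})$ in strips. As in Lemma \ref{lem:estimates}(d), $\Re h\geq0$ on $\abs{\Im z}\leq1/4$. Harnack's inequality in the variable $e^{2\pi z}$ then gives $h(t)\leq e^{2\pi\abs t}h(0)$. In particular, \eqref{A1} is redundant for bounded derivations.
\end{remark}

The \emph{$\delta$-topology} of \cite{Wir24} on $\AA_\E$ is the initial topology for the maps $a\mapsto\Delta^ka\in\dom(\E)$ and $a\mapsto\pi_l(\Delta^ka)\in B(\HH)$, $k\in\IZ$. Here $\dom(\E)$ carries the form norm and $B(\HH)$ the Mackey topology of its predual. In \cite[Remark 4.8]{Wir24} it is asked whether the completion of $\AA$ in this topology is all of $\AA_\E$. The answer is affirmative.

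\begin{proposition}
If $\delta\colon\AA\to\H$ is a closable accretive real derivation with associated form $\E$, then $\AA$ is dense in $\AA_\E$ in the $\delta$-topology.
\end{proposition}
\begin{proof}
The topology of Section \ref{sec:Sylvester} is finer than the $\delta$-topology, so we may assume that $\AA$ is complete in it. Note that $\AA_\E$ is complete in it as well.

Let $X$ be the space of left bounded vectors in $\dom(\E)$. Give it the topology induced by the weak topology of $\dom(\E)$ and, via $\pi_l$, the weak$^\ast$ topology of $B(\HH)$. The norm $\abs\cdot_\delta$ extends to $X$. If a sequence in $X$ is $\abs\cdot_\delta$-bounded and converges weakly in $\HH$, then it converges in $X$. Let $D$ be the closure of $\AA$ in $X$. We first show $\AA_\E\subset D$.

For $u\in\AA_\E\cap K$ consider the equation
\begin{equation}\label{eq:weak}
\ip{(2+u)\Delta^{1/2}g+g,b}=\ip{g,u}\qquad\text{for all }g\in\AA.
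\end{equation}
For $b\in\dom(\Delta^{1/4})$ the left side equals $\ip{g^+,(2+\theta(u))b^+}+\ip{g,b}$. Since $\AA$ is a core for $\Delta^{1/4}$, there is exactly one solution $b(u)$ in $\dom(\Delta^{1/4})$.

Letting $\alpha\to0$ in Lemma \ref{lem:obstacle}, we find $u_j\in\AA\cap K$ with $u_j\to u$ in form norm. Apply Lemmas \ref{lem:solution} and \ref{lem:estimates} with $\epsilon=1$ to each $u_j$. This gives approximate solutions $c_j\in\AA$ whose residuals tend to zero and for which $\abs{c_j}_\delta$ and $\norm{c_j^+}$ are bounded. Pairing the residuals with $g^+$ shows that every weak limit point of $(c_j)$ solves \eqref{eq:weak}. Hence $b(u)\in D$.

The same lemmas apply to the derivation on $\AA_\E$ from Theorem \ref{thm:representation}. They show that $\abs{b(tu)}_\delta=O(t)$ as $t\searrow0$. By \eqref{eq:weak}, the only weak limit point of $b(tu)/t$ is $(2\Delta^{1/2}+1)^{-1}u$, which therefore lies in $D$. Since $\AA_\E\cap K$ spans $\AA_\E$ and $(2\Delta^{1/2}+1)\AA_\E\subset\AA_\E$, we obtain $\AA_\E\subset D$.

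Now let $\ell$ be a linear functional on $\AA_\E$ that is continuous in the $\delta$-topology and vanishes on $\AA$. Then $\ell\circ G_n$ vanishes on $\AA$. By \eqref{eq:Gauss} and \eqref{eq:Harnack} it is continuous in the topology of $X$, so it vanishes on $\AA_\E$. Since $G_na\to a$ in $\AA_\E$, we get $\ell=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we first recover the GNS-symmetric case. We then give a general source of accretive derivations and show that the conditions of Theorem \ref{thm:main} are sharp.

\begin{example}
Let $\delta$ be a closable real derivation. Suppose there are isometries $\U_t$, $t\in\IR$, on $\H$ with $\U_t(a\delta(b))=(U_ta)\delta(U_tb)$ for $a\in\AA^1$, $b\in\AA$. After completing the bimodule, this covers every closable symmetric derivation into a Tomita bimodule in the sense of \cite{Wir22,Wir24}, normal or not.

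Condition \eqref{A1} is clear. By Lemma \ref{lem:analytic}, $\xi(z)=\sum_j(U_za_j)\delta(U_zb_j)$ is entire, and $\xi(z+t)=\U_t\xi(z)$. The entire function $\ip{\xi(\bar z-i/4),\xi(z-i/4)}$ is constant on $\IR$, hence constant. Thus $\ip{\xi(0),\xi(-i/2)}=\norm{\xi(-i/4)}^2\geq0$, which gives \eqref{A2}.

So $\E$ is a completely Dirichlet form, and it is invariant under $(\Delta^{it})$. This is \cite[Theorem 4.4]{Wir24} without the normality assumption.
\end{example}

The next example extends Park's averaging construction \cite{Par00}, for the weight $1/\cosh(2\pi t)$, from inner to closable derivations.

\begin{example}
Let $\delta_0\colon\AA\to\H$ be any closable real derivation such that
\[
\E_0(a)=\int_\IR\norm{\delta_0(U_ta)}^2\,\frac{dt}{\cosh(2\pi t)}
\]
is finite for all $a\in\AA$. The integrand is lower semicontinuous, hence measurable. We claim that $\E_0$ is closable and that its closure is a completely Dirichlet form.

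Apply Cauchy's formula on a strip to $\zeta\mapsto e^{-(\zeta-z)^2}\ip{\delta_0^\ast\eta,U_\zeta a}$ with $\eta\in\dom(\delta_0^\ast)$. For $\abs{\Im z}\leq r-1$ it gives
\[
\norm{\delta_0(U_za)}\lesssim\sum_\pm\int_\IR e^{-(t-\Re z)^2}\norm{\delta_0(U_t\Delta^{\pm r}a)}\,dt=o(e^{\pi\abs{\Re z}}).
\]
The last step holds because the convolution of two $L^2$ functions vanishes at infinity. In particular, $z\mapsto\delta_0(U_za)$ is entire.

The space $L^2(\IR,\nu;\H)$ is an involutive bimodule with $(a\xi b)(t)=(U_ta)\xi(t)(U_tb)$ and the pointwise involution. The map $\delta(a)(t)=\delta_0(U_ta)$ is a real derivation with $\norm{\delta(a)}^2=\E_0(a)$. It is closable, as one sees by passing to subsequences that converge almost everywhere. It satisfies \eqref{A1} since $\cosh(2\pi t)\leq e^{2\pi\abs s}\cosh(2\pi(t-s))$. For $\xi(z)=\sum_j(U_za_j)\delta_0(U_zb_j)$, formula \eqref{eq:Poisson} gives
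\[
2\Re\int_\IR\ip{\xi(t),\xi(t-i/2)}\,d\nu(t)=\norm{\xi(-i/4)}^2\geq0.
\]
This is \eqref{A2}, so the claim follows from Theorem \ref{thm:main}.
\end{example}

The last example is a weighted free gradient on a free Araki--Woods factor.

\begin{example}
Let $\mathcal G\subset L^2(\IR)$ be the span of the functions $e^{-(x-\zeta)^2}$, $\zeta\in\IC$, with $U_zf(x)=f(x-z)$ and $Jf=\bar f$. Let $\HH$ be the full Fock space over $L^2(\IR)$ with creation operators $l(f)$. By the description of the modular data in \cite{Shl97}, $\AA=\bigoplus_{n\geq0}\mathcal G^{\odot n}$ is a unital Tomita algebra for the vacuum state. It is generated by the vacuum and $\mathcal G$, and $\pi_l(f)=l(f)+l(f^\sharp)^\ast$ for $f\in\mathcal G$. The group $U_z$ acts on each tensor factor, and $J$ conjugates the factors and reverses their order.

Let $w$ be one of the functions $e^{\beta x}$, $\beta\in\IR$, or $2+\cos(2\pi x)$. Let $\H=\HH\otimes L^2(\IR,w\,dx)\otimes\HH$, with the left action on the first factor, the right action on the last, and $\J(\xi\otimes f\otimes\eta)=J\eta\otimes\bar f\otimes J\xi$. Define
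\[
\delta(f_1\otimes\dots\otimes f_n)=\sum_{j=1}^n(f_1\otimes\dots\otimes f_{j-1})\otimes f_j\otimes(f_{j+1}\otimes\dots\otimes f_n).
\]
The formula for $\pi_l(f)$ gives $\delta(fa)=f\delta(a)+\delta(f)a$ for $f\in\mathcal G$, so $\delta$ is a real derivation. It is closable, since its form is that of multiplication by $w(x_1)+\dots+w(x_n)$ on the $n$-particle space.

On $\AA\odot\mathcal G\odot\AA$ the maps $\U_z=U_z\otimes U_z\otimes U_z$ satisfy $\U_z(a\delta(b))=(U_za)\delta(U_zb)$. View an element $\xi$ of this space as a function on $\IR$ with values in $\HH\otimes\HH$. Then
\[
\ip{\U_{\bar z}\xi,\U_z\xi}=\int_\IR\norm{\xi(x)}^2w(x+z)\,dx,
\]
first for real $z$ and then for all $z$ by analyticity.

For $w(x)=e^{\beta x}$ the right side is $e^{\beta z}\norm\xi^2$. So \eqref{A1} holds exactly for $\abs\beta\leq2\pi$, and \eqref{A2} exactly if $\cos(\beta/4)\geq0$. Hence the form is completely Dirichlet if and only if $\abs\beta\leq2\pi$. For $\beta=2\pi$ and $t\geq0$ there is equality in \eqref{A1}, so the constant $\pi$ cannot be lowered. For $\beta=8\pi$, the inner product in \eqref{A2} is even nonnegative, yet the form is not completely Dirichlet.

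For $w(x)=2+\cos(2\pi x)$ we have $\abs{w'}\leq2\pi w$, so \eqref{A1} holds. However, $\Re w(x-i/4)=2+\cosh(\pi/2)\cos(2\pi x)$ is negative near $x=1/2$. Since $\mathcal G$ is dense in $L^2(\IR)$, condition \eqref{A2} fails, and again the form is not completely Dirichlet.
\end{example}

\end{document}
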